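\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\Wt}{\widetilde W}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The de Bruijn-Newman constant of a random matrix]{The de Bruijn-Newman
constant of a random unitary matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
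We show that the de Bruijn-Newman constant of a Haar distributed unitary or
symplectic matrix of size $N$ has order $N^{-8/3}$, and we find its limiting
distribution. This follows from a description of the zeros of the
characteristic polynomial under the heat flow at all times $o(N^{-2})$, which
holds for the circular $\beta$-ensemble with any $\beta>0$. As an application
we obtain the distribution of the Newman constants of quadratic Dirichlet
$L$-functions over $\F_q[T]$, when first $q$ and then the genus tend to
infinity.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{dB}, de Bruijn studied the deformation $\Xi_\tau$ of the Riemann
$\Xi$-function by the backward heat equation, and proved that once all the
zeros are real they remain real. Newman \cite{N} showed that there is a finite
constant $\Lambda$ such that $\Xi_\tau$ has only real zeros exactly when
$\tau\geq\Lambda$. The Riemann hypothesis says that $\Lambda\leq0$, and Newman
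conjectured that $\Lambda\geq0$. Csordas, Smith and Varga \cite{CSV} found that
the zeros move as a system of interacting particles, and that an unusually
close pair of zeros gives a lower bound for $\Lambda$. Odlyzko \cite{O} pointed
out that random matrix statistics for the zeros would supply enough such pairs
to imply the conjecture. It was eventually proved by Rodgers and Tao \cite{RT}.

Andrade, Chang and Miller \cite{ACM} carried the construction over to function
fields. Here the Riemann hypothesis is known, and every quadratic Dirichlet
$L$-function has its own constant $\Lambda_D\leq0$, which is strictly negative
when the zeros are simple. They computed $\Lambda_D$ in genus one, noted that
an explicit formula is much harder to find in higher genus, and conjectured that
$\sup\Lambda_D=0$ in natural families. For some families this was proved in
\cite{CMM} by exhibiting multiple zeros. Such results concern the exceptional
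members of a family, and leave open the size of $\Lambda_D$ for a typical
member. By the equidistribution theorem of Katz and Sarnak \cite{KS}, for large
$q$ this is a question about a random symplectic matrix. The same flow for
polynomials with zeros on a circle, and its relation to random unitary
matrices, is discussed by Tao \cite{T}.

The smallest distance between the eigenangles of a Haar unitary matrix of size
$N$ has order $N^{-4/3}$. Its limit law was established by Ben Arous and
Bourgade \cite{BB}, and Feng and Wei \cite{FW} found the corresponding law for
the circular $\beta$-ensemble with $\beta$ a positive integer. Two zeros at
distance $\delta$ which do not feel the others collide at time $-\delta^2/8$.
So \cite{CSV} and \cite{BB} together suggest that $|\Lambda|$ has order
$N^{-8/3}$.

In this paper we prove this and determine the limiting distribution of
$\Lambda$. We also go beyond the first collision, where the argument of
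\cite{CSV} stops because it needs all the zeros to be real. For every
$\beta>0$ and every $t=o(N^{-2})$ we identify, up to a negligible set, the zeros
which have left the real line at time $-t$, and we find how far they have
moved. The main tool is a criterion for a single zero. It involves only the
initial configuration, and it is not affected by collisions elsewhere. As far
as we know, neither the limit law nor the description at later times has
appeared before. Our arithmetic application requires $q\to\infty$; we prove
nothing for fixed $q$ or for the Riemann zeta function.

A different regime, in which the heat flow changes the global distribution of
the zeros, is the subject of the work of Hall and Ho \cite{HH}. For the flow on
the circle started from a single multiple zero, see Kabluchko \cite{Kab}.

In Section~\ref{se2} we define the flow and the random matrix ensembles.
Section~\ref{se3} contains the main theorem and its application to
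$L$-functions. The theorem is proved in Section~\ref{se4}.

\section{The heat flow and the ensembles}\label{se2}

To real numbers $\theta_1,\dots,\theta_N$ we attach the trigonometric
polynomial
\begin{equation}\label{2.1}
\Xi(x)=\prod_{j=1}^N\sin\frac{x-\theta_j}{2}=\sum_{k}c_ke^{ikx},
\end{equation}
where $k$ runs over $-N/2,-N/2+1,\dots,N/2$. Up to a factor which never
vanishes, this is the characteristic polynomial at $e^{ix}$ of a unitary matrix
with eigenangles $\theta_j$. As in \cite{ACM}, we put
\begin{equation}\label{2.2}
\Xi_\tau(x)=\sum_kc_ke^{\tau k^2}e^{ikx},\qquad \tau\in\R.
\end{equation}
If $\Xi_\tau$ has only real zeros, then so does $\Xi_{\tau'}$ for
$\tau'>\tau$. This is de Bruijn's theorem \cite{dB}; for trigonometric
polynomials see \cite[Section 3]{ACM}, applied in the variable $x/2$. By
Hurwitz's theorem there is therefore a number $\Lambda\in[-\infty,0]$ such that
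$\Xi_\tau$ has only real zeros if and only if $\tau\geq\Lambda$. This is the
de Bruijn-Newman constant of $\Xi$.

We shall only use negative times $\tau=-t$. If $\gamma$ is the standard Gaussian
measure on $\R$, then
\begin{equation}\label{2.3}
\Xi_{-t}(x)=\int_\R\Xi(x+\sqrt{2t}\,\xi)\,d\gamma(\xi),\qquad t\geq0.
\end{equation}
The function $e^{iNx/2}\Xi_{-t}(x)$ is a polynomial of degree $N$ in $e^{ix}$
with nonzero constant term. Its roots can be labelled continuously in $t$, see
\cite[Chapter II, Theorem 5.2]{Kato}. So we can fix continuous functions
$z_1(t),\dots,z_N(t)$, with $z_j(0)=\theta_j$, such that the zeros of
$\Xi_{-t}$, counted with multiplicity, are the points $z_j(t)+2\pi m$,
$m\in\Z$. We write
$$M(t)=\#\{j:z_j(t)\notin\R\}.$$
Thus
\begin{equation}\label{2.4}
\Lambda\leq-t\quad\text{if and only if}\quad M(t)=0.
\end{equation}

Suppose that the $\theta_j$ are distinct modulo $2\pi$, and let
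$\cZ=\{\theta_j+2\pi m\}$ be the set of zeros of $\Xi$. For each $j$ we choose
a point $y_j\in\cZ\setminus\{\theta_j\}$ nearest to $\theta_j$, and we define
\begin{equation}\label{2.5}
\delta_j=|y_j-\theta_j|,\qquad
G_j=\sum_{y\in\cZ\setminus\{\theta_j,y_j\}}\frac1{(y-\theta_j)^2}.
\end{equation}

\begin{Remark}\label{re2.1}
As long as the zeros are simple, the heat equation gives
$$\frac{dz_j}{dt}=-\sum_{k\neq j}\cot\frac{z_j-z_k}{2}.$$
If we keep only the interaction within a close pair at distance $\delta$, then
$d\delta^2/dt=-8$. The quantity $tG_j$ measures the effect of the remaining
zeros on the pair. Their first order effect is a common drift, which may be
large but does not change the distance.
\end{Remark}

\begin{Example}\label{ex2.2}
Let $N=2$ and $\theta_{1,2}=\pm\delta/2$ with $0<\delta<\pi$. Then
$2\,\Xi_{-t}(x)=\cos(\delta/2)-e^{-t}\cos x$, and hence
$$\Lambda=\log\cos\frac\delta2=-\frac{\delta^2}{8}+O(\delta^4).$$
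After the collision the two zeros are purely imaginary, and for small $\delta$
and $t$ their squares are close to $\delta^2/4-2t$.
\end{Example}

We consider two distributions of the angles. In the \emph{circular ensemble}
with parameter $\beta>0$, their joint density with respect to
$\prod_jd\theta_j/2\pi$ is
\begin{equation}\label{2.6}
\frac1{K_N}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta,\qquad
K_N=\frac{\Gamma(1+\beta N/2)}{\Gamma(1+\beta/2)^N}.
\end{equation}
The case $\beta=2$ is Haar measure on $U(N)$. In the \emph{symplectic ensemble}
we have $N=2g$, and the angles are the eigenangles
$\pm\theta_1,\dots,\pm\theta_g$ of a Haar distributed element of $\USp(2g)$,
with $\theta_j\in(0,\pi)$. For this ensemble we always set $\beta=2$. The
$k$-point correlation function of $\theta_1,\dots,\theta_g$ is the Gram
determinant
\begin{equation}\label{2.7}
\rho_k(x_1,\dots,x_k)=\|v(x_1)\wedge\dots\wedge v(x_k)\|^2,\qquad
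v(x)=\sqrt{\tfrac2\pi}\,(\sin x,\dots,\sin gx),
\end{equation}
see \cite[Chapter 5]{KS}. Finally, we put
\begin{equation}\label{2.8}
A_\beta=\frac{(\beta/2)^\beta\,\Gamma(1+\beta/2)^3}
{2\pi\,\Gamma(1+\beta)\,\Gamma(1+3\beta/2)},\qquad\text{so that}\quad
A_2=\frac1{24\pi}.
\end{equation}

\section{Collisions of zeros and the de Bruijn-Newman constant}\label{se3}

We can now state our main theorem. We use the notation $a_+=\max(a,0)$.

\begin{Theorem}\label{th3.1}
Let $N\geq3$, and let the angles be distributed according to the circular
ensemble with any $\beta>0$, or according to the symplectic ensemble. For $t>0$
put $s=N\sqrt t$.
\begin{itemize}
\item[(i)] There are constants $C,s_0>0$, depending only on $\beta$, with the
following property. If $s\leq s_0$, there is a random set
$\cE\subset\{1,\dots,N\}$ with
\begin{equation}\label{3.1}
\E|\cE|\leq CNs^{\beta+4/3}
\end{equation}
such that, for every $j\notin\cE$, the zero $z_j(t)$ is non-real if and only if
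$\delta_j<\sqrt{8t}$, and
\begin{equation}\label{3.2}
\Big|(\Im z_j(t))^2-\big(2t-\tfrac14\delta_j^2\big)_+\Big|\leq Cs^{1/3}t.
\end{equation}
\item[(ii)] Fix $h\in[0,1)$. If $N\to\infty$ and $s\to0$, then
\begin{equation}\label{3.3}
\E\,\#\{j:|\Im z_j(t)|>h\sqrt{2t}\}\sim
\frac{2A_\beta}{\beta+1}N^{\beta+2}\big(8t(1-h^2)\big)^{(\beta+1)/2}.
\end{equation}
\item[(iii)] Fix $x>0$ and put
$$t=xN^{-2(\beta+2)/(\beta+1)},\qquad
\mu=\frac{A_\beta}{\beta+1}(8x)^{(\beta+1)/2}.$$
In the circular ensemble with $\beta$ a positive integer, $M(t)/2$ converges in
law, as $N\to\infty$, to a Poisson variable with mean $\mu$. In the symplectic
ensemble, $M(t)/4$ converges in law to a Poisson variable with mean $\mu/2$. In
particular, $\Prob(\Lambda\leq-t)$ tends to $e^{-\mu}$ and to $e^{-\mu/2}$,
respectively.
\item[(iv)] In the symplectic ensemble, if $N^{8/3}t\to\infty$ and $s\to0$, then
$M(t)/\E M(t)\to1$ in probability.
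\end{itemize}
\end{Theorem}

\begin{Remark}\label{re3.2}
For a Haar unitary matrix, part (iii) is the Weibull law
$$\lim_{N\to\infty}\Prob\big(N^{8/3}\Lambda\leq-x\big)
=\exp\Big(-\frac{2\sqrt2}{9\pi}\,x^{3/2}\Big).$$
The right-hand side of \eqref{3.3} has order $Ns^{\beta+1}$. So the exceptional
set in (i) is smaller than the set of non-real zeros by a factor $O(s^{1/3})$,
and $N^{-2}$ is the time scale on which a positive proportion of the zeros leave
the real line.
\end{Remark}

\begin{Remark}\label{re3.3}
The integrality of $\beta$ in (iii) enters only through the following theorem
of Feng and Wei \cite[Theorem 1]{FW}, which for $\beta=2$ is in \cite{BB}. In
the circular ensemble with $\beta$ a positive integer, and for fixed $a>0$, the
number of gaps between consecutive angles which are shorter than
$aN^{-(\beta+2)/(\beta+1)}$ converges in law to a Poisson variable with mean
$A_\beta a^{\beta+1}/(\beta+1)$. Our proof gives (iii) for every $\beta$ for
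which this statement holds. The smallest gaps for arbitrary $\beta>0$ are the
subject of the recent preprint \cite{S}, which we do not use.
\end{Remark}

Let $q$ be an odd prime power, and let $\cH_{q,g}$ be the set of monic
square-free polynomials $D\in\F_q[T]$ of degree $2g+1$. By Weil's theorem, the
$L$-function of the quadratic character attached to $D$ equals
$\det(1-\sqrt q\,u\,\Theta_D)$ for a conjugacy class $\Theta_D$ in $\USp(2g)$.
The constant $\Lambda_D$ of \cite{ACM} is the de Bruijn-Newman constant of the
function \eqref{2.1} built from the eigenangles of $\Theta_D$.

\begin{Corollary}\label{co3.4}
For every $x>0$ we have
\begin{equation}\label{3.4}
\lim_{g\to\infty}\lim_{q\to\infty}
\frac{\#\{D\in\cH_{q,g}:\Lambda_D\leq-xg^{-8/3}\}}{\#\cH_{q,g}}
=\exp\Big(-\frac{16\sqrt2}{9\pi}\,x^{3/2}\Big).
\end{equation}
\end{Corollary}

Indeed, for fixed $g$ the classes $\Theta_D$ become equidistributed with respect
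to Haar measure as $q\to\infty$, see \cite[Chapter 10]{KS}. For fixed $t$, the
class function $M(t)$ is locally constant wherever $\Xi_{-t}$ has simple zeros.
Now $\Xi$ is a constant multiple of $\prod_{j=1}^g(\cos x-\cos\theta_j)$. Hence
the ratios $c_k/c_g$, $0\leq k<g$, fill a set with nonempty interior in $\R^g$,
and the same is true after the coefficients are multiplied by $e^{-tk^2}$. It
follows that the discriminant of $\Xi_{-t}$ is a nonzero analytic function of
$\theta_1,\dots,\theta_g$, and it vanishes only on a set of measure zero. Thus
the law of $M(t)$ on $\cH_{q,g}$ converges to its law on $\USp(2g)$. Formula
\eqref{3.4} follows from \eqref{2.4} and Theorem~\ref{th3.1}(iii) with $N=2g$.

The lower bound for $\Lambda_D$ in \cite{ACM} comes from the lowest zero and its
mirror image, whose distance is typically of order $1/g$. Corollary~\ref{co3.4}
shows that the true value is typically much closer to zero than the order
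$g^{-2}$ which this pair can give.

\section{Proof of Theorem 3.1}\label{se4}

The proof has three parts. We first show, for an arbitrary configuration, that
the fate of a zero is decided by its nearest neighbor whenever $tG_j$ is small.
For this we remove the drift by a Galilean transformation and apply
Rouch\'e's theorem to \eqref{2.3}. Next we bound the correlation functions, and
deduce that $tG_j$ is small for all but very few zeros. Finally we count the
close pairs. The bounds for the circular ensemble follow the approach of
\cite{FW}, and the count for the symplectic ensemble adapts the method of
\cite{So,BB}.

\begin{Lemma}\label{le4.1}
There are absolute constants $\eta_0,C_0>0$ such that the following holds for
any distinct angles, any $j$ and any $t>0$. If $tG_j\leq\eta\leq\eta_0$, then
\begin{equation}\label{4.1}
\Big|(\Im z_j(t))^2-\big(2t-\tfrac14\delta_j^2\big)_+\Big|\leq C_0\eta t.
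\end{equation}
Moreover, $z_j(t)$ is real if $\delta_j^2\geq(8+C_0\eta)t$, and it is non-real
if $\delta_j^2\leq(8-C_0\eta)t$.
\end{Lemma}

\begin{proof}
We begin with two general facts. Consider a canonical product
$\kappa(z)=\prod_y(1-z/y)e^{z/y}$ over real numbers $y$, with
$0<G=\sum_yy^{-2}<\infty$. Since
$$\log|1-z|=\tfrac12\log(1-2\Re z+|z|^2)\leq-\Re z+\tfrac12|z|^2,$$
we have $|\kappa(z)|\leq e^{G|z|^2/2}$. Also $\kappa(0)=1$ and $\kappa'(0)=0$.
Therefore
\begin{equation}\label{4.2}
|\kappa(z)-1|\leq3G|z|^2e^{G|z|^2/2}.
\end{equation}
For $G|z|^2\leq1$ this follows from the Schwarz lemma, because $1+\sqrt e<3$,
and for $G|z|^2\geq1$ it follows from the triangle inequality.

Secondly, suppose that $\Xi(x)=ce^{bx}w(x)$ with $b$ and $c$ real. Shifting the
Gaussian variable in \eqref{2.3} gives
\begin{equation}\label{4.3}
\begin{split}
\Xi_{-\tau}(x)&=ce^{bx+b^2\tau}\,w_\tau(x+2b\tau),\\
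w_\tau(z)&=\int_\R w(z+\sqrt{2\tau}\,\xi)\,d\gamma(\xi).
\end{split}
\end{equation}
Thus $\zeta(\tau)=z_j(\tau)+2b\tau$ is a continuous path of zeros of $w_\tau$,
and $\Im\zeta(\tau)=\Im z_j(\tau)$. The function $w_\tau$ is real on the real
axis.

From now on we only use \eqref{2.3} and the fact that $\Xi$ is a real entire
function of exponential type with zero set $\cZ$. After a translation and a
dilation we may therefore assume that $\theta_j=0$ and $t=1$. Put $\delta=y_j$,
so that $|\delta|=\delta_j$. We distinguish two cases, according to the size of
$|\delta|$ relative to an absolute constant $K\geq4$ which is chosen below. We
take $\eta_0\leq1/16$.

Suppose that $|\delta|>K$. By Hadamard's theorem we can take $w(z)=z\kappa(z)$,
where $\kappa$ is the canonical product over all nonzero points of $\cZ$. The
corresponding sum is $G\leq\eta+K^{-2}\leq1/8$. For $|z|\leq1$ and
$0\leq\tau\leq1$ we have $|z+\sqrt{2\tau}\,\xi|^2\leq2+4\xi^2$, and so
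\eqref{4.2} gives
$$|w_\tau(z)-z|\leq3G\int_\R(2+4\xi^2)^{3/2}e^{1/8+\xi^2/4}\,d\gamma(\xi)
=C_1G.$$
We choose $K$ and $\eta_0$ so that $C_1(\eta_0+K^{-2})<1$. By Rouch\'e's
theorem, for every $\tau\in[0,1]$ the function $w_\tau$ has exactly one zero in
the unit disc and none on its boundary. This zero is real by symmetry, and by
continuity it is $\zeta(\tau)$. Hence $z_j(1)$ is real. Since $\delta^2>16$, all
the assertions hold in this case.

Suppose now that $|\delta|\leq K$. We take $w(z)=z(z-\delta)\kappa(z)$, where
$\kappa$ is the canonical product over $\cZ\setminus\{0,\delta\}$, so that
$G\leq\eta$. If $\kappa$ is replaced by $1$, the integral in \eqref{4.3} equals
$z(z-\delta)+2\tau$. The same estimate as above gives a constant $C_2$,
depending only on $K$, such that
\begin{equation}\label{4.4}
\big|w_\tau(z)-(z-\tfrac12\delta)^2+a_\tau\big|\leq C_2\eta,\qquad
a_\tau=\tfrac14\delta^2-2\tau,
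\end{equation}
for $0\leq\tau\leq1$ and $z$ in the disc $B=\{|z-\delta/2|\leq K\}$. We decrease
$\eta_0$ so that $C_2\eta_0<1$. Since $|a_\tau|\leq K^2/4$, we have
$|(z-\delta/2)^2-a_\tau|\geq12$ on the boundary of $B$. So $w_\tau$ has exactly
two zeros in $B$ and none on its boundary. As $\zeta(0)=0$ lies inside $B$, so
does $\zeta(1)$. Putting $\omega=\zeta(1)-\delta/2$, we get
$|\omega^2-a_1|\leq C_2\eta$ from \eqref{4.4}. Now
$$(\Im\omega)^2=\tfrac12\big(|\omega^2|-\Re\omega^2\big).$$
The right-hand side is a $1$-Lipschitz function of $\omega^2$, and its value at
$a_1$ is $(-a_1)_+$. This proves \eqref{4.1} with the constant $C_2$. In
particular, $z_j(1)$ is non-real if $a_1<-C_2\eta$. If $a_1>C_2\eta$, then
\eqref{4.4} shows that $w_1$ is negative at $\delta/2$ and positive at
$\delta/2\pm K$. Both of its zeros in $B$ are then real, and so is $z_j(1)$. The
lemma follows with $C_0=5C_2$.
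\end{proof}

In the rest of the proof, $C$ denotes constants depending only on $\beta$, and
$C_k$ constants depending only on $\beta$ and $k$. We need three estimates for
the random set $\cZ$. For an interval $I$ of length $2\pi/N$, and for
$0<r\leq1$ and $0\leq a\leq b$, they read
\begin{gather}
\E\,|\cZ\cap I|^k\leq C_k,\qquad k=1,2,\dots,\label{4.5}\\
\E\,\#\{j:\text{two other points of $\cZ$ are within $r/N$ of $\theta_j$}\}
\leq CNr^{3\beta+2},\label{4.6}\\
\E\,\#\{j:a\leq N\delta_j\leq b\}\leq CN(b^{\beta+1}-a^{\beta+1}).\label{4.7}
\end{gather}

We start with the circular ensemble. Let $\E_n$ denote expectation in the
ensemble with $n$ angles $\varphi_l$, and let $Z(z)=\prod_l(z-e^{i\varphi_l})$.
By \eqref{2.6}, the $k$-point correlation function is, for $k\leq N$,
\begin{equation}\label{4.8}
\begin{split}
\rho_k(x_1,\dots,x_k)={}&\frac{N!\,K_{N-k}}{(N-k)!\,(2\pi)^kK_N}
\prod_{l<m}|e^{ix_l}-e^{ix_m}|^\beta\\
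&\times\E_{N-k}\prod_{l=1}^k|Z(e^{ix_l})|^\beta.
\end{split}
\end{equation}
By H\"older's inequality and rotation invariance, the last expectation is at
most $\E_{N-k}|Z(1)|^{k\beta}$. Write $\Gamma_l=\Gamma(1+\beta l/2)$. The Morris
integral \cite[Chapter 4]{F} gives
$$\E_n|Z(1)|^{k\beta}=\prod_{l=0}^{n-1}
\frac{\Gamma_l\,\Gamma_{l+2k}}{\Gamma_{l+k}^2}
=\prod_{l=0}^{k-1}\frac{\Gamma_l}{\Gamma_{l+k}}\,
\frac{\Gamma_{n+k+l}}{\Gamma_{n+l}}.$$
By Stirling's formula, as $N\to\infty$ with $k$ fixed,
\begin{equation}\label{4.9}
\frac{K_{N-k}}{K_N}\,\E_{N-k}|Z(1)|^{k\beta}\sim
\Big(\frac{\beta N}2\Big)^{\beta k(k-1)/2}\,\Gamma_1^k
\prod_{l=0}^{k-1}\frac{\Gamma_l}{\Gamma_{l+k}}.
\end{equation}
Consequently
\begin{equation}\label{4.10}
\rho_k(x_1,\dots,x_k)\leq C_kN^k\prod_{l<m}\big(N|x_l-x_m|\big)^\beta,
\end{equation}
where distances are measured on the circle. Integration of \eqref{4.10} over
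$I^k$ bounds all the factorial moments of $|\cZ\cap I|$, which proves
\eqref{4.5}. The cases $k=3$ and $k=2$ give \eqref{4.6} and \eqref{4.7}.

For the symplectic ensemble we use divided differences in \eqref{2.7}. Since
$\|v^{(m)}(x)\|\leq g^{m+1/2}$, we also have
$\|v[x_0,\dots,x_m]\|\leq g^{m+1/2}$. From
$$v(x_1)\wedge\dots\wedge v(x_k)=\prod_{l<m}(x_m-x_l)\;
v[x_1]\wedge v[x_1,x_2]\wedge\dots\wedge v[x_1,\dots,x_k]$$
we obtain
\begin{equation}\label{4.11}
\rho_k(x_1,\dots,x_k)\leq g^k\prod_{l<m}\big(g|x_l-x_m|\big)^2.
\end{equation}
As $v(0)=0$, we may use $0$ as an additional node. This gives
\begin{equation}\label{4.12}
\rho_1(x)\leq g^3x^2,\qquad \rho_2(x,y)\leq g^8x^2y^2(x-y)^2,
\end{equation}
and the same bounds hold with $x,y$ replaced by $\pi-x,\pi-y$ on the right.

The folding map $\R\to[0,\pi]$, which sends $\pm x+2\pi m$ to $x$, does not
increase distances. So \eqref{4.5} follows from \eqref{4.11}. To prove
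\eqref{4.6}, consider a point of $\cZ$ with two others within $r/N$ of it. If
the three points fold to different angles, we use \eqref{4.11} with $k=3$, which
gives a contribution $O(gr^8)$. Otherwise two of them are mirror images. Then
two different angles lie within $3r/N$ of the same endpoint of $[0,\pi]$, and by
\eqref{4.12} the contribution is $O(r^8)$. Finally, for $1\leq j\leq g$ the
number $\delta_j$ equals $2\theta_j$, or $2(\pi-\theta_j)$, or
$|\theta_j-\theta_l|$ for some $l\leq g$. Hence \eqref{4.7} follows from the
first bound in \eqref{4.12} and from \eqref{4.11} with $k=2$.

We can now prove (i). Let $n_m$ be the number of points of $\cZ$ in
$I_m=[2\pi m/N,2\pi(m+1)/N)$, and put
$$S_m=\sum_{l\in\Z}\frac{n_{m+l}}{1+l^2}.$$
By \eqref{4.5} and Minkowski's inequality, $\E S_m^k\leq C_k$ for all $k$. Take
$s_0\leq1$, and set $r=s^{2/3}$ and $\eta=3s^{1/3}$. Let $\cE$ consist of the
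indices $j$ for which at least one of the following holds:
\begin{itemize}
\item[(a)] two other points of $\cZ$ are within $r/N$ of $\theta_j$;
\item[(b)] $\theta_j\in I_m$ and $S_m>s^{-1/3}$;
\item[(c)] $|\delta_j^2-8t|<C_0\eta t$.
\end{itemize}
By \eqref{4.6}, the expected number of indices of type (a) is at most
$CNs^{2\beta+4/3}$. Since $n_m\leq S_m$, the expected number of type (b) is at
most
$$\sum_{m=0}^{N-1}s^{k/3}\,\E S_m^{k+1}\leq C_kNs^{k/3},$$
and we take $k\geq3\beta+4$. By \eqref{4.7}, the expected number of type (c) is
at most $CNs^{\beta+1}\eta$ if $s_0$ is small. This proves \eqref{3.1}.

Let $j\notin\cE$ and $\theta_j\in I_m$. The intervals $I_{m-1},I_m,I_{m+1}$
contain at most $2S_m$ points of $\cZ$. Apart from $\theta_j$ and $y_j$, these
are at distance at least $r/N$ from $\theta_j$. For $|l|\geq2$, the points of
$I_{m+l}$ are at distance at least $2\pi(|l|-1)/N\geq\sqrt{1+l^2}/N$ from
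$\theta_j$. Therefore
$$tG_j\leq s^2\Big(\frac{2S_m}{r^2}+S_m\Big)\leq\frac{3s^2S_m}{r^2}\leq\eta.$$
If $s_0$ is so small that $\eta\leq\eta_0$, then Lemma~\ref{le4.1} applies. Since
(c) fails for $j$, it gives both assertions of (i).

For the remaining parts, put $V(u)=\#\{j:\delta_j<u\}$. By (i),
\begin{equation}\label{4.13}
\E\big|M(t)-V(\sqrt{8t})\big|\leq CNs^{\beta+4/3}.
\end{equation}
We claim that in both ensembles
\begin{equation}\label{4.14}
\E V(u)\sim\frac{2A_\beta}{\beta+1}N^{\beta+2}u^{\beta+1}
\qquad\text{as }N\to\infty,\ Nu\to0.
\end{equation}

In the circular ensemble we have to show that H\"older's inequality in
\eqref{4.8} is asymptotically an equality for two close points. Let $n=N-2$ and
$p=2\beta$. The integral means of $|Z|^p$ on circles about the origin increase
with the radius, and $|Z(z)|=|z|^n|Z(1/\bar z)|$. By rotation invariance it
follows that
$$\E_n|Z(z)|^p\leq\max(1,|z|)^{np}\,\E_n|Z(1)|^p.$$
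For $|x|\leq1/N$, Cauchy's estimate and the subharmonicity of $|Z|^p$ give
\begin{align*}
|Z(e^{ix})-Z(1)|^p&\leq(N|x|)^p\max_{|z-1|\leq2/N}|Z(z)|^p\\
&\leq(N|x|)^p\,\frac{N^2}{\pi}\int_{|z-1|\leq3/N}|Z(z)|^p\,dA(z),
\end{align*}
where $dA$ is the area measure. Hence
\begin{equation}\label{4.15}
\E_n|Z(e^{ix})-Z(1)|^p\leq C(N|x|)^p\,\E_n|Z(1)|^p.
\end{equation}
Put $X=|Z(1)|^\beta$ and $Y=|Z(e^{ix})|^\beta$. For every $\varepsilon>0$ there
is a constant $c_\varepsilon$, depending also on $\beta$, such that
$$|X-Y|\leq\varepsilon X+c_\varepsilon|Z(e^{ix})-Z(1)|^\beta.$$
So \eqref{4.15} shows that $\E_n(X-Y)^2=o(\E_nX^2)$ as $Nx\to0$. Since
$\E_nX^2=\E_nY^2$, we conclude that $\E_nXY\sim\E_nX^2$. By \eqref{4.8} and
\eqref{4.9} with $k=2$,
$$\rho_2(0,x)\sim\frac{A_\beta}{2\pi}N^{\beta+2}|x|^\beta
\qquad\text{as }N\to\infty,\ Nx\to0.$$
Thus the expected number of ordered pairs of angles at distance less than $u$ is
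asymptotic to the right-hand side of \eqref{4.14}. The number of such pairs
exceeds $V(u)$ by at most the number of ordered triples whose second and third
points are within $u$ of the first. By \eqref{4.10}, the expected number of
these triples is $O(N(Nu)^{3\beta+2})$. This proves \eqref{4.14} for the
circular ensemble.

In the symplectic ensemble, call a pair of angles from
$\theta_1,\dots,\theta_g$ \emph{close} if their distance is less than $u$. Call
a close pair \emph{isolated} if no third angle forms a close pair with either
of them. Let $\Wt$ be the number of isolated close pairs, let $W_k$ be the
number of ordered $k$-tuples of disjoint close pairs, and put
$$\lambda=\frac{g^4u^3}{9\pi}.$$
Then $\E W_k$ is the integral of $\rho_{2k}(x_1,x_1+a_1,\dots,x_k,x_k+a_k)$ over
$0<a_l<u$ and $0<x_l<\pi-a_l$. By \eqref{2.7}, the integrand equals
$\prod_l(g^4a_l^2)$ times the Gram determinant of the $2k$ vectors
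$$g^{-1/2}v(x_l),\qquad g^{-3/2}v[x_l,x_l+a_l]=g^{-3/2}v'(x_l)+O(gu).$$
These vectors have norm at most $1$. For fixed $\varphi\notin2\pi\Z$ we have
$\sum_{l=1}^gl^me^{il\varphi}=O(g^m)$. Hence, for fixed distinct
$x_l\in(0,\pi)$, the vectors become orthogonal as $g\to\infty$ and $gu\to0$, and
their squared norms tend to $1/\pi$ and $1/(3\pi)$, respectively. Dominated
convergence gives
$$\E W_k\sim\Big(\pi\cdot\frac{g^4u^3}{3}\cdot\frac1{3\pi^2}\Big)^k=\lambda^k.$$

The tuples of distinct isolated pairs are among those counted by $W_k$. In any
other tuple counted by $W_k$, one of the pairs is within $u$ of another pair of
the tuple or of an angle outside the tuple. A Gram determinant is at most the
product of the determinants of its diagonal blocks, by Fischer's inequality.
Together with the bounds $\rho_1\leq g$ and $\rho_2(x,y)\leq g^4(x-y)^2$, this
shows that the expected number of such tuples is at most $C_k\lambda^kgu$.
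Therefore, for every $k$,
\begin{equation}\label{4.16}
\E\,\Wt(\Wt-1)\cdots(\Wt-k+1)\sim\lambda^k
\qquad\text{as }g\to\infty,\ gu\to0.
\end{equation}
Each isolated close pair, with its mirror image, contributes $4$ to $V(u)$.
Every other contribution comes from a close pair which is not isolated, or from
an angle within $u/2$ of $0$ or $\pi$. By the case $k=1$ above and by
\eqref{4.12},
\begin{equation}\label{4.17}
\E|V(u)-4\Wt|\leq C(\lambda gu+g^3u^3)=o(\lambda).
\end{equation}
Since $4\lambda=N^4u^3/(36\pi)=\frac23A_2N^4u^3$, this completes the proof of
\eqref{4.14}.

Part (ii) with $h=0$ follows from \eqref{4.13} and \eqref{4.14}, because
$Ns^{\beta+4/3}=o(Ns^{\beta+1})$. For $0<h<1$ and small $s$, estimate
\eqref{3.2} shows that the number of zeros counted in \eqref{3.3} lies between
$V(u_-)-|\cE|$ and $V(u_+)+|\cE|$, where
$$u_\pm^2=8t(1-h^2)\pm4Cs^{1/3}t.$$
So \eqref{3.3} follows from \eqref{3.1} and \eqref{4.14}.

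In (iii) we have $Ns^{\beta+1}=x^{(\beta+1)/2}$ and $s\to0$. By \eqref{4.13},
with probability tending to one, $M(t)=V(u)$ for $u=\sqrt{8t}$. In the circular
ensemble, \eqref{4.6} shows that with probability tending to one no angle has
two others within $u$ of it. On this event $V(u)$ is twice the number of gaps
shorter than $u$, and we apply the theorem quoted in Remark~\ref{re3.3} with
$a=\sqrt{8x}$. In the symplectic ensemble we have $\lambda=\mu/2$. By
\eqref{4.16} and the method of moments, $\Wt$ converges in law to a Poisson
variable with mean $\mu/2$, and by \eqref{4.17}, $V(u)=4\Wt$ with probability
tending to one. The statements about $\Lambda$ now follow from \eqref{2.4}.

Finally, under the assumptions of (iv) we have $\lambda\to\infty$ for
$u=\sqrt{8t}$. By \eqref{4.16} with $k=1,2$, the variable $\Wt$ has mean
asymptotic to $\lambda$ and variance $o(\lambda^2)$. By \eqref{4.13} and
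\eqref{4.17}, $\E|M(t)-4\Wt|=o(\lambda)$. This gives (iv) and completes the
proof of Theorem~\ref{th3.1}.

\begin{Remark}
When $s=N\sqrt t$ is fixed and not small, $tG_j$ is no longer small for a
typical zero, and Lemma~\ref{le4.1} does not apply. One would like to know the
limiting proportion of real zeros as a function of $s$; Theorem~\ref{th3.1}
gives only its behavior as $s\to0$. Another natural question is whether
\eqref{3.4} holds when $q$ is fixed and only $g$ tends to infinity. This seems
to require control of the zeros at distances of order $g^{-4/3}$, far below
their mean spacing.
\end{Remark}

\end{document}
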